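\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{times}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}

\newcommand{\bq}{\begin{equation}}
\newcommand{\eq}{\end{equation}}
\def\eps{\varepsilon}
\def\na{\nabla}
\def\p{\partial}
\def\ka{\kappa}
\def\Rr{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Zz{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cK{\mathcal{K}}
\def\wt{\widetilde}
\def\ol{\overline}
\numberwithin{equation}{section}

\title[The one-phase Muskat problem]{A short proof of global well-posedness for the one-phase Muskat problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

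\begin{abstract}
Dong, Gancedo and Nguyen proved that every periodic Lipschitz graph evolves under the two-dimensional one-phase Muskat flow as a global strong solution, and that this solution is the unique viscosity solution. We give a short proof of their theorem, valid in every dimension. Approximate solutions come from a heat equation with a bounded nonlinearity, so no higher-order a priori estimate is needed. Uniqueness follows by testing a subsolution and a supersolution with translates of a single $C^{1,1}$ function of the space variable. Estimates for layer potentials and pointwise elliptic regularity in Lipschitz domains play no role.
\end{abstract}

\maketitle

\section{Introduction}

The velocity $u$ and the pressure $p$ of an incompressible fluid that seeps through a porous medium under gravity are related by Darcy's law
\[
\mu u=-\na_{x,y}p-\rho e_y,\qquad \na_{x,y}\cdot u=0\qquad\text{in }\Omega_t\subset\Rr^d\times\Rr,
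\]
where $\mu>0$ is the viscosity, $\rho>0$ is the density and $e_y$ is the vertical unit vector. In the one-phase Muskat problem, $p$ vanishes on $\p\Omega_t$ and this boundary is transported by $u$. Suppose that $\Omega_t$ is the region below the graph of a function $f(\cdot,t)$ on $\T^d=\Rr^d/2\pi\Zz^d$. Then $y+p/\rho$ is the harmonic extension of $f$, and the problem takes the form
\bq\label{Muskat}
\p_tf=-\ka G(f)f,\qquad \ka=\frac{\rho}{\mu},
\eq
where $G(f)$ is the Dirichlet-Neumann operator of the fluid domain.

Local well-posedness of \eqref{Muskat} in subcritical Sobolev spaces is due to \cite{AMS,NP}. For Lipschitz data of any size, Dong, Gancedo and Nguyen constructed a global {\it strong} solution and identified it as the unique {\it viscosity} solution, first for $d=1$ \cite{DGN} and then for $d=2$ \cite{DGN3}. Their method was adapted to the Hele-Shaw problem with injection in \cite{Liang}. Two other global theories cover all dimensions and rougher data. Schwab, Tu and Turanova \cite{STT} proved well-posedness for viscosity solutions by developing the integro-differential approach of \cite{CGS}, but did not obtain the equation in the strong sense. Alazard and Koch \cite{AK} built a semi-flow of variational solutions from an obstacle problem, in the tradition of \cite{EJ}. The recent discussion in \cite{STT2} attributes the strong solution property for Lipschitz data to \cite{DGN,DGN3} alone.

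The purpose of this paper is to prove the full theorem of \cite{DGN} by elementary means. The argument does not depend on the dimension.

\begin{theo}\label{theo:main}
Let $d\ge1$ and $f_0\in W^{1,\infty}(\T^d)$. There is a function
\[
f\in C(\T^d\times[0,\infty))\cap L^\infty([0,\infty);W^{1,\infty}(\T^d)),\qquad \p_tf\in L^\infty([0,\infty);L^2(\T^d)),
\]
with $f(\cdot,0)=f_0$ and the following properties.
\begin{itemize}
\item[(i)] Equation \eqref{Muskat} holds in $L^\infty_tL^2_x$, and for all $t\ge0$,
\bq\label{main:bounds}
\|f(t)\|_{L^\infty}\le\|f_0\|_{L^\infty},\qquad \|\na f(t)\|_{L^\infty}\le\|\na f_0\|_{L^\infty}.
\eq
\item[(ii)] $f$ is a viscosity solution of \eqref{Muskat}, and it is the only one with initial data $f_0$.
\item[(iii)] If $\wt f$ is the solution with initial data $\wt f_0$, then $\|f(t)-\wt f(t)\|_{L^\infty}\le\|f_0-\wt f_0\|_{L^\infty}$ for all $t\ge0$.
\end{itemize}
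\end{theo}

\begin{rema}
The case $d=1$ is \cite[Theorem 1.2]{DGN}, with the same notion of viscosity solution. We define $G(f)f$ by Green's formula. Appendix \ref{app:contour} checks that for $d=1$ this is the same function as the pointwise normal derivative and the contour integral used in \cite{DGN}. For $d=2$, the paper \cite{DGN3} also obtains an exponent slightly above $2$ in (i), which we do not pursue.
\end{rema}

The proof in \cite{DGN} has two long parts. The first is existence, which is obtained from the equation $\p_tf=-\ka G(f)f+\eps\Delta f$. Global regularity for this equation is proved there by a quantitative inversion of layer potentials and an $H^2$ estimate for singular integrals. We keep the vanishing viscosity method but make the nonlinearity bounded. With $\ka=1$, we solve
\bq\label{intro:reg}
\p_tf=\eps\Delta f-\frac{G(f)f}{1+\eps|G(f)f|}.
\eq
The last term is at most $1/\eps$ in size whatever $f$ is, so Schauder's fixed point theorem gives a classical solution on any time interval in one step. It is also an increasing function of $G(f)f$, so the comparison principle survives and bounds the slope. The modification disappears as $\eps\to0$ because $G(f)f$ is bounded in $L^2$ by the slope. This is Rellich's identity for the pressure; see \cite{AA} for more general inequalities of this kind. Finally, $G(f)f$ passes to uniform limits because it is a linear expression in the pressure, and the pressure is monotone in the domain. The same weak formulation underlies \cite{EJ,AK}.

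The second part is uniqueness. In \cite{DGN} the equation is evaluated at a point where a Lipschitz function happens to be $C^{1,1}$, and this calls for a pointwise $C^{1,\alpha}$ theory of harmonic functions. A pointwise evaluation theorem is also part of the theory in \cite{STT}. In our uniqueness proof, $G$ is evaluated on one globally $C^{1,1}$ function only. Translates of this function test both the subsolution and the supersolution, so the nonlocal terms in the two inequalities are equal and cancel. The idea of interposing a $C^{1,1}$ object goes back to Ilmanen \cite{Ilmanen}. It was applied to nonlocal flows of sets, including Hele-Shaw flows, by Cardaliaguet \cite{Card}, Cardaliaguet and Rouy \cite{CR} and Cardaliaguet and Ley \cite{CL}, and recently in \cite{TZ}. For graphs, the interposed function is given by the explicit formula of Lasry and Lions \cite{LL}, whose connection with Ilmanen's lemma was pointed out by Bernard \cite{Bernard}.

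Sections \ref{sec:DN}--\ref{sec:proof} contain the whole proof. They rely only on textbook facts about the Dirichlet problem and the heat kernel, and on Schauder's fixed point theorem.

\section{The Dirichlet-Neumann operator}\label{sec:DN}

\begin{nota}
We rescale time so that $\ka=1$. The operators $\na$ and $\Delta$ act on $x$ only. For $f\in W^{1,\infty}(\T^d)$ we write
\[
\Omega_f=\{(x,y)\in\T^d\times\Rr:y<f(x)\},\qquad \Sigma_f=\p\Omega_f,\qquad N=(-\na f,1).
\]
\end{nota}

\subsection{Definition and weak continuity}
Let $f\in W^{1,\infty}(\T^d)$, and let $\phi_f$ be the variational solution of
\[
\Delta_{x,y}\phi_f=0\quad\text{in }\Omega_f,\qquad \phi_f(x,f(x))=f(x),\qquad \na_{x,y}\phi_f\in L^2(\Omega_f).
\]
We recall its standard properties. Testing with truncations gives $\min f\le\phi_f\le\max f$. Since $\Omega_f$ satisfies an exterior cone condition, $\phi_f$ is continuous on $\ol{\Omega_f}$ \cite[Theorem 8.27]{GT}. Expanding $\phi_f$ in Fourier series in $\{y<\min f\}$ shows that $\na_{x,y}\phi_f\to0$ uniformly as $y\to-\infty$.

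The maximum principle holds in $\Omega_f$ for bounded harmonic functions $w\in C(\ol{\Omega_f})$: if $w\ge0$ on $\Sigma_f$, then $w\ge0$. To see this, apply the usual maximum principle to $w+\eta(\max f-y)$ and let $\eta\to0^+$.

\begin{defi}
For $f\in W^{1,\infty}(\T^d)$, the distribution $G(f)f$ is given by
\bq\label{def:G}
\langle G(f)f,\zeta\rangle=\int_{\Omega_f}\na_{x,y}\phi_f\cdot\na_{x,y}Z\,dxdy,\qquad Z(x,y)=\zeta(x)\chi(y),
\eq
where $\zeta\in C^\infty(\T^d)$, and $\chi\in C^\infty_c(\Rr)$ equals $1$ near the range of $f$.
\end{defi}

The choice of $\chi$ is irrelevant because $\phi_f$ is harmonic. If $\phi_f\in C^1(\ol{\Omega_f})$, Green's formula identifies $G(f)f$ with the function $N\cdot\na_{x,y}\phi_f(x,f(x))$. Translating the domain, we see that
\bq\label{invariance}
g=f(\cdot+e)+c\quad\Longrightarrow\quad G(g)g=\big(G(f)f\big)(\cdot+e)\qquad\forall e\in\Rr^d,~c\in\Rr.
\eq

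Define the pressure by $p_f=\phi_f-y$ in $\Omega_f$ and $p_f=0$ elsewhere. It is continuous on $\T^d\times\Rr$ and positive for $y<\min f$. Hence $p_f\ge0$ everywhere, by the maximum principle in the remaining bounded region. Moreover,
\bq\label{order}
f\le g\quad\Longrightarrow\quad p_f\le p_g.
\eq
Indeed, $p_g-p_f=\phi_g-\phi_f$ is bounded and harmonic in $\Omega_f$, and it equals $p_g\ge0$ on $\Sigma_f$ and above it.

\begin{prop}\label{prop:weak}
If $f_n,f\in W^{1,\infty}(\T^d)$ and $f_n\to f$ uniformly, then $G(f_n)f_n\to G(f)f$ in the sense of distributions.
\end{prop}
\begin{proof}
Insert $\phi_f=y+p_f$ in \eqref{def:G} and integrate by parts. As $p_f$ vanishes on $\Sigma_f$, this gives
\bq\label{G:p}
\langle G(f)f,\zeta\rangle=\int_{\T^d}\zeta\,dx-\int_{\T^d\times\Rr}p_f\,\Delta_{x,y}Z\,dxdy.
\eq
The same formula holds for $f_n$, with one $Z$ for all $n$. Let $\delta_n=\|f_n-f\|_{L^\infty}$. Since $p_{f+c}(x,y)=p_f(x,y-c)$, \eqref{order} implies
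\[
p_f(x,y+\delta_n)\le p_{f_n}(x,y)\le p_f(x,y-\delta_n).
\]
Thus $p_{f_n}\to p_f$ uniformly on the support of $Z$, and we can pass to the limit in \eqref{G:p}.
\end{proof}

\subsection{Pointwise properties for regular graphs}
Let $\cB_R=\{f:\|f\|_{C^{1,1/2}(\T^d)}\le R\}$. By the Arzel\`a-Ascoli theorem, $\cB_R$ is a compact subset of $C(\T^d)$.

\begin{prop}\label{prop:regular}
If $f\in\cB_R$, then $\phi_f\in C^1(\ol{\Omega_f})$ and
\bq\label{G:dy}
\big(G(f)f\big)(x)=1+|N(x)|^2\,\p_yp_f(x,f(x)),
\eq
where the derivative is taken from below. The map $f\mapsto G(f)f$ sends $\cB_R$ to a bounded subset of $C^{1/2}(\T^d)$. It is uniformly continuous on $\cB_R$ when both $f$ and $G(f)f$ are measured in $L^\infty$.
\end{prop}
\begin{proof}
In $\T^d\times(-2,0)$, the function $q(x,z)=p_f(x,z+f(x))$ is a weak solution of
\[
\na_{x,z}\cdot(A\na_{x,z}q)=0,\qquad A=\begin{pmatrix}I&-\na f\\-\na f^T&1+|\na f|^2\end{pmatrix},
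\]
with $q(x,0)=0$ and $|q|\le 2R+2$. The ellipticity constants and the $C^{1/2}$ norm of $A$ are controlled by $R$. The boundary Schauder estimate for equations in divergence form \cite[Corollary 8.36]{GT} therefore gives $\|q\|_{C^{1,1/2}(\T^d\times[-1,0])}\le C(d,R)$. Since $p_f$ vanishes on $\Sigma_f$, we have
\bq\label{gradp}
\na_{x,y}p_f=(\p_yp_f)N\quad\text{on }\Sigma_f.
\eq
This proves \eqref{G:dy}, and the $C^{1/2}$ bound follows from $\p_yp_f(x,f(x))=\p_zq(x,0)$.

If $f_n\in\cB_R$ converges uniformly to $f$, then $G(f_n)f_n$ is precompact in $C(\T^d)$. Its only limit point is $G(f)f$, by Proposition \ref{prop:weak}. So the map is continuous on the compact set $\cB_R$, hence uniformly continuous.
\end{proof}

The next property is well known; see \cite{CGS,DGN}.

\begin{prop}\label{prop:touch}
If $f,g\in C^{1,1/2}(\T^d)$ and $f-g$ has a global maximum at $x_0$, then
\[
\big(G(f)f\big)(x_0)\ge\big(G(g)g\big)(x_0).
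\]
\end{prop}
\begin{proof}
By \eqref{invariance} we may assume that the maximum is $0$. Then $p_f\le p_g$, and both vanish at $(x_0,f(x_0))$. Hence $\p_yp_f\ge\p_yp_g$ at this point. As $\na f(x_0)=\na g(x_0)$, the claim follows from \eqref{G:dy}.
\end{proof}

\subsection{The \texorpdfstring{$L^2$}{L2} bound}

\begin{prop}\label{prop:L2}
If $f\in W^{1,\infty}(\T^d)$, then $G(f)f\in L^2(\T^d)$ and
\bq\label{L2}
\|G(f)f\|_{L^2}\le(2\pi)^{d/2}\|\na f\|_{L^\infty}.
\eq
\end{prop}
\begin{proof}
Mollification does not increase $\|\na f\|_{L^\infty}$, so by Proposition \ref{prop:weak} it suffices to treat smooth $f$. The vector fields
\[
\na_{x,y}\phi_f\qquad\text{and}\qquad X=2(\p_yp_f)\na_{x,y}p_f-|\na_{x,y}p_f|^2e_y
\]
are divergence free in $\Omega_f$ and continuous up to $\Sigma_f$. As $y\to-\infty$, they tend to $0$ and $e_y$ respectively. By \eqref{gradp} and \eqref{G:dy}, on $\Sigma_f$ we have $X\cdot N=|N|^2(\p_yp_f)^2=|N|^{-2}(1-G(f)f)^2$. The divergence theorem gives
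\[
\int_{\T^d}G(f)f\,dx=0,\qquad \int_{\T^d}\frac{(1-G(f)f)^2}{1+|\na f|^2}\,dx=(2\pi)^d.
\]
Therefore $(2\pi)^d+\|G(f)f\|_{L^2}^2=\|1-G(f)f\|_{L^2}^2\le(2\pi)^d(1+\|\na f\|_{L^\infty}^2)$.
\end{proof}

\section{Viscosity regularization with a bounded nonlinearity}\label{sec:reg}

For $\eps>0$ set $\tau_\eps(s)=s/(1+\eps|s|)$. This function is increasing and $1$-Lipschitz, and
\bq\label{tau}
|\tau_\eps(s)|\le\min\{|s|,\eps^{-1}\},\qquad |\tau_\eps(s)-s|\le\eps s^2.
\eq
Equation \eqref{intro:reg} reads
\bq\label{reg}
\p_tf=\eps\Delta f-\tau_\eps\big(G(f)f\big).
\eq
We call a solution on $Q=\T^d\times[0,T]$ {\it classical} if $f$, $\p_tf$, $\na f$ and $\na^2f$ are continuous on $Q$.

\subsection{Maximum principles}

\begin{prop}\label{prop:max}
If $f$ and $g$ are classical solutions of \eqref{reg} on $Q$, then $f-g\le\max_{\T^d}(f-g)(\cdot,0)$ on $Q$. In particular,
\bq\label{max}
\|f(t)\|_{L^\infty}\le\|f(0)\|_{L^\infty},\qquad\|\na f(t)\|_{L^\infty}\le\|\na f(0)\|_{L^\infty}\qquad\forall t\in[0,T].
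\eq
\end{prop}
\begin{proof}
Let $\eta>0$, and suppose that $f-g-\eta t$ attains its maximum over $Q$ at a point with $t>0$. At that point, $\p_t(f-g)\ge\eta$ and $\Delta(f-g)\le0$. Also $\tau_\eps(G(f)f)\ge\tau_\eps(G(g)g)$ there, by Proposition \ref{prop:touch}. This contradicts \eqref{reg}. So the maximum is attained at $t=0$, and we let $\eta\to0$. To obtain \eqref{max}, compare $f$ from both sides with the solutions $0$ and $f(\cdot+e,\cdot)$, $e\in\Rr^d$.
\end{proof}

\subsection{Global classical solutions}

\begin{prop}\label{prop:exist}
For all $\eps,T>0$ and $g\in C^\infty(\T^d)$, equation \eqref{reg} has a classical solution on $Q$ with $f(\cdot,0)=g$.
\end{prop}
\begin{proof}
Let $P_t=e^{\eps t\Delta}$. For $0<t\le T$, we have the heat kernel bounds
\bq\label{heat}
\begin{gathered}
\|P_tk\|_{C^{1,1/2}}\le Ct^{-3/4}\|k\|_{L^\infty},\qquad \|P_tk-k\|_{L^\infty}\le Ct^{1/2}\|\na k\|_{L^\infty},\\
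\|\na^2P_tk\|_{L^\infty}\le Ct^{-3/4}\|k\|_{C^{1/2}},
\end{gathered}
\eq
with $C=C(d,\eps,T)$. Given $h\in C(Q)$ with $|h|\le1/\eps$, put
\[
w_h(t)=P_tg-\int_0^tP_sh(t-s)\,ds.
\]
The first estimate in \eqref{heat} bounds $w_h(t)$ in $C^{1,1/2}$. The second then bounds $\|w_h(t)-w_h(t')\|_{L^\infty}$, since $\|w_h(t)-P_{t-t'}w_h(t')\|_{L^\infty}\le(t-t')/\eps$ for $t>t'$. Thus there is $R=R(d,\eps,T,g)$, independent of $h$, such that $w_h$ belongs to
\[
\cK=\big\{f\in C(Q):\ f(t)\in\cB_R\ \text{ and }\ \|f(t)-f(t')\|_{L^\infty}\le R|t-t'|^{1/2}\ \text{ for all }t,t'\big\}.
\]
This is a compact convex subset of $C(Q)$.

For $f\in\cK$, let $h[f]=\tau_\eps(G(f)f)$. Then $|h[f]|\le1/\eps$. By Proposition \ref{prop:regular}, $h[f]$ belongs to $C(Q)$ and depends continuously on $f$. Hence $f\mapsto w_{h[f]}$ is a continuous map of $\cK$ into itself, and Schauder's theorem provides a fixed point $f$. It solves \eqref{reg} in the sense of distributions, and $f(\cdot,0)=g$.

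By Proposition \ref{prop:regular} again, $h[f](t)$ is bounded in $C^{1/2}(\T^d)$ uniformly in $t$. The third estimate in \eqref{heat} and dominated convergence show that $\na^2f$ is continuous on $Q$. Then so is $\p_tf=\eps\Delta f-h[f]$.
\end{proof}

\section{Comparison principle for viscosity solutions}\label{sec:visc}

We use the notion of solution of \cite[Definition 6.1]{DGN}.

\begin{defi}[{\bf Viscosity solutions}]\label{def:visc}
A test function is a function $\psi\in C((0,T);C^{1,1}(\T^d))$ such that $\p_t\psi$ is continuous on $\T^d\times(0,T)$. An upper semicontinuous $u:\T^d\times[0,T]\to\Rr$ is a viscosity subsolution of \eqref{Muskat} if
\[
\p_t\psi(x_0,t_0)\le-\big(G(\psi)\psi\big)(x_0,t_0)
\]
whenever $\psi$ is a test function, $0<t_0<T$, and $(x_0,t_0)$ maximizes $u-\psi$ over $\T^d\times[t_0-r,t_0]$ for some $r>0$. Supersolutions are defined with lower semicontinuity, minima and the opposite inequality. A viscosity solution has both properties. On $[0,\infty)$, they are required for every $T$.
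\end{defi}

In this section, functions on $\T^d$ are regarded as periodic functions on $\Rr^d$. The following is a form of Ilmanen's lemma, proved by Lasry-Lions regularization \cite{Ilmanen,LL,Bernard}.

\begin{lemm}[{\bf Insertion}]\label{lemm:insert}
Let $\delta>0$, and let $U,V:\T^d\to\Rr$ satisfy $U(x)-V(y)\le\frac{|x-y|^2}{2\delta}$ for all $x,y\in\Rr^d$. Then there exists $a\in C^{1,1}(\T^d)$ such that
\bq\label{insert}
U(x)-\frac{|x-z|^2}{\delta}\le a(z)\le V(y)+\frac{|y-z|^2}{\delta}\qquad\forall x,y,z\in\Rr^d.
\eq
\end{lemm}
\begin{proof}
Define the periodic functions
\[
W(\xi)=\sup_{x\in\Rr^d}\Big\{U(x)-\frac{|x-\xi|^2}{2\delta}\Big\},\qquad a(z)=\inf_{\xi\in\Rr^d}\Big\{W(\xi)+\frac{|\xi-z|^2}{\delta}\Big\}.
\]
We have $U\le W\le V$, so the choice $\xi=y$ gives the upper bound in \eqref{insert}. The lower bound follows from $\frac12|x-\xi|^2\le|x-z|^2+|\xi-z|^2$.

The function $a(z)-|z|^2/\delta$ is an infimum of affine functions, so it is concave. Similarly, $W(\xi)+|\xi|^2/(2\delta)$ is convex. Hence
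\[
a(z)+\frac{|z|^2}{\delta}=\inf_{\xi\in\Rr^d}\Big\{W(\xi)+\frac{|\xi|^2}{2\delta}+\frac{|\xi-2z|^2}{2\delta}\Big\}
\]
is convex, being the infimum in $\xi$ of a convex function of $(\xi,z)$. Thus $-\frac2\delta I\le\na^2a\le\frac2\delta I$ in the sense of distributions, and $a\in C^{1,1}(\T^d)$.
\end{proof}

\begin{theo}[{\bf Comparison principle}]\label{theo:comparison}
Let $u$ be a viscosity subsolution and $v$ a viscosity supersolution of \eqref{Muskat} on $\T^d\times[0,T]$. If $u(\cdot,0)\le v(\cdot,0)$, then $u\le v$ on $\T^d\times[0,T)$.
\end{theo}
\begin{proof}
Suppose not. Then for some $\eta>0$, the supremum $\sigma$ of $u-v-\frac{\eta}{T-t}$ over $\T^d\times[0,T)$ is positive.

{\bf Step 1: Doubling the variables.} This step is standard \cite{CIL}. For $\delta>0$, consider
\[
\Phi(x,t,y,s)=u(x,t)-v(y,s)-\frac{\eta}{T-t}-\frac{|x-y|^2+(t-s)^2}{2\delta},
\]
where $x,y\in\Rr^d$, $t\in[0,T)$ and $s\in[0,T]$. By semicontinuity and periodicity, $\Phi$ attains a maximum $M\ge\sigma$ at some point $(x_0,t_0,y_0,s_0)$. Since $M>0$,
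\[
\frac{\eta}{T-t_0}+\frac{|x_0-y_0|^2+(t_0-s_0)^2}{2\delta}\le\max u-\min v.
\]
So as $\delta\to0$, the time $t_0$ stays away from $T$ and $|x_0-y_0|+|t_0-s_0|\to0$. If $\min\{t_0,s_0\}=0$ along a sequence $\delta\to0$, then semicontinuity yields a point $\bar x$ with $u(\bar x,0)-v(\bar x,0)\ge\sigma$, which is excluded. We may therefore fix $\delta$ such that $t_0,s_0\in(0,T)$.

{\bf Step 2: A common test function.} Let $\bar t=\frac12(t_0+s_0)$ and
\[
b(t)=\frac{\eta}{T-t}+\frac{(t-\bar t)^2}{\delta},\qquad c(s)=-\frac{(s-\bar t)^2}{\delta}.
\]
The inequality $\frac12(t-s)^2\le(t-\bar t)^2+(s-\bar t)^2$ is an equality at $(t_0,s_0)$. Consequently,
\[
\big[u(x,t)-b(t)\big]-\big[M+v(y,s)-c(s)\big]\le\frac{|x-y|^2}{2\delta},
\]
with equality at $(x_0,t_0,y_0,s_0)$. Apply Lemma \ref{lemm:insert} with $U(x)$ the supremum in $t$ of the first bracket and $V(y)$ the infimum in $s$ of the second. We obtain $a\in C^{1,1}(\T^d)$ such that, for all values of the variables,
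\bq\label{sandwich}
u(x,t)-b(t)-\frac{|x-z|^2}{\delta}\le a(z)\le M+v(y,s)-c(s)+\frac{|y-z|^2}{\delta}.
\eq
At $(x_0,t_0,y_0,s_0)$ and $z=z_0:=\frac12(x_0+y_0)$ the outer terms are equal, so both inequalities are equalities.

Set $e=x_0-z_0=z_0-y_0$. Taking $z=x-e$ in the first inequality of \eqref{sandwich}, we see that $u(x,t)-[a(x-e)+b(t)]$ has a global maximum at $(x_0,t_0)$. Taking $z=y+e$ in the second, we see that $v(y,s)-[a(y+e)+c(s)]$ has a global minimum at $(y_0,s_0)$. Both expressions in square brackets are test functions. Definition \ref{def:visc} and \eqref{invariance} give
\[
b'(t_0)\le-\big(G(a)a\big)(z_0)\le c'(s_0).
\]
But $b'(t_0)-c'(s_0)=\eta/(T-t_0)^2>0$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{theo:main}}\label{sec:proof}

Let $L=\|\na f_0\|_{L^\infty}$, and let $\Gamma_r$ be a standard nonnegative mollifier at scale $r$. For $\eps\in(0,1)$, Proposition \ref{prop:exist} gives a classical solution $f^\eps$ of \eqref{reg} on $\T^d\times[0,1/\eps]$ with initial data $\Gamma_\eps*f_0$. By \eqref{max} and \eqref{L2},
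\bq\label{uniform}
\|f^\eps(t)\|_{L^\infty}\le\|f_0\|_{L^\infty},\qquad\|\na f^\eps(t)\|_{L^\infty}\le L,\qquad\|G(f^\eps(t))f^\eps(t)\|_{L^2}\le(2\pi)^{d/2}L.
\eq

{\bf Step 1: Compactness.} Convolving \eqref{reg} with $\Gamma_r$ and using \eqref{tau} and \eqref{uniform}, we get $|\p_t(\Gamma_r*f^\eps)|\le C_rL$, with $C_r$ independent of $\eps$. Hence
\[
\|f^\eps(t)-f^\eps(s)\|_{L^\infty}\le2Lr+C_rL|t-s|\qquad\forall r\in(0,1),
\]
and the family $f^\eps$ is equicontinuous in $(x,t)$. Along a sequence $\eps_n\to0$, the functions $f_n=f^{\eps_n}$ converge locally uniformly on $\T^d\times[0,\infty)$ to a continuous function $f$. It satisfies $f(\cdot,0)=f_0$ and \eqref{main:bounds}.

{\bf Step 2: $f$ is a strong solution.} For $\zeta\in C^\infty_c(\T^d\times(0,\infty))$ and large $n$, equation \eqref{reg} gives
\[
\iint f_n(\p_t\zeta+\eps_n\Delta\zeta)\,dxdt=\iint\tau_{\eps_n}\big(G(f_n)f_n\big)\zeta\,dxdt.
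\]
By \eqref{tau} and \eqref{uniform}, at each time,
\[
\big\|\tau_{\eps_n}\big(G(f_n)f_n\big)-G(f_n)f_n\big\|_{L^1(\T^d)}\le\eps_n(2\pi)^dL^2.
\]
Proposition \ref{prop:weak}, applied at each time, and dominated convergence in $t$ now yield
\[
\iint f\,\p_t\zeta\,dxdt=\iint\big(G(f)f\big)\zeta\,dxdt.
\]
By Propositions \ref{prop:weak} and \ref{prop:L2}, the map $t\mapsto G(f(t))f(t)$ is weakly continuous and bounded in $L^2(\T^d)$. Therefore $\p_tf=-G(f)f$ in $L^\infty([0,\infty);L^2(\T^d))$. This proves (i).

{\bf Step 3: $f$ is a viscosity solution.} Let $\psi$ be a test function, and suppose that $(x_0,t_0)$ maximizes $f-\psi$ over $Q_0=\T^d\times[t_0-r,t_0]$, where we may assume $r<t_0$. Choose positive numbers $\delta_n\to0$ such that $|f_n-f|\le\delta_n^2$ on $Q_0$ for large $n$, and set
\[
\psi_n=\psi+\delta_n\omega,\qquad\omega(x,t)=(t-t_0)^2+\sum_{j=1}^d\big(1-\cos(x_j-x_{0,j})\big).
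\]
Let $(x_n,t_n)$ maximize $f_n-\psi_n$ over $Q_0$. Comparing with the value at $(x_0,t_0)$, we find $\delta_n\omega(x_n,t_n)\le2\delta_n^2$. So $(x_n,t_n)\to(x_0,t_0)$, and in particular $t_n>t_0-r$ for large $n$. At $(x_n,t_n)$ we then have
\[
\p_t\psi_n\le\p_tf_n,\qquad\Delta f_n\le C,\qquad G(f_n)f_n\ge G(\psi_n)\psi_n.
\]
The second inequality follows by taking second differences in $x$, since $\psi_n(t_n)$ is bounded in $C^{1,1}(\T^d)$. The third is Proposition \ref{prop:touch}. Inserting them in \eqref{reg} gives
\[
\p_t\psi_n(x_n,t_n)\le C\eps_n-\tau_{\eps_n}\Big(\big(G(\psi_n)\psi_n\big)(x_n,t_n)\Big).
\]
As $\psi_n(t_n)\to\psi(t_0)$ in $C^{1,1}(\T^d)$, Proposition \ref{prop:regular} and \eqref{tau} allow us to let $n\to\infty$. We obtain $\p_t\psi\le-G(\psi)\psi$ at $(x_0,t_0)$, so $f$ is a subsolution. The same argument with minima and $\psi_n=\psi-\delta_n\omega$ shows that $f$ is a supersolution.

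{\bf Step 4: Uniqueness and stability.} Let $\wt f$ be any viscosity solution, with initial data $\wt f_0$, and let $m=\|f_0-\wt f_0\|_{L^\infty}$. By \eqref{invariance}, $\wt f\pm m$ are viscosity solutions too. Theorem \ref{theo:comparison} gives $\wt f-m\le f\le\wt f+m$ for all times. This proves (iii), and the case $m=0$ completes the proof of (ii). \qed

\appendix
\section{The contour dynamics formulation}\label{app:contour}

Let $d=1$. In \cite{DGN}, $G(f)f$ is introduced as a pointwise normal derivative and is then written as a singular integral. We verify here that both agree with \eqref{def:G}, so that Theorem \ref{theo:main} contains the statement of \cite{DGN} in either formulation. Nothing in this appendix is used above.

The integral formula only has a meaning because of the following classical theorem of Verchota \cite[Sections 1 and 4]{Verchota}. We write $L^2_0$ for the space of $L^2$ functions with mean zero.

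\begin{theo}\label{theo:Verchota}
Let $D\subset\Rr^2$ be a bounded Lipschitz domain with connected boundary and outer normal $n$. For $\sigma\in L^2_0(\p D)$ and $w\in D$, let $S\sigma(w)=\frac1{2\pi}\int_{\p D}\ln|w-w'|\,\sigma(w')\,ds(w')$. The nontangential maximal function of $\na_w S\sigma$ belongs to $L^2(\p D)$. At almost every $w\in\p D$, $\na_w S\sigma$ has the nontangential limit
\[
-\frac12\sigma(w)n(w)+\frac1{2\pi}\,p.v.\int_{\p D}\frac{w-w'}{|w-w'|^2}\,\sigma(w')\,ds(w').
\]
The map sending $\sigma$ to the normal component of this limit is a bijection of $L^2_0(\p D)$.
\end{theo}

\begin{prop}
Let $f\in W^{1,\infty}(\T)$ and write $\delta f=f(x)-f(x')$. There is a unique $\theta\in L^2_0(\T)$ such that
\bq\label{theta}
\frac12\theta(x)-\frac1{4\pi}\,p.v.\int_\T\frac{\sinh(\delta f)-\sin(x-x')\p_xf(x)}{\cosh(\delta f)-\cos(x-x')}\,\theta(x')\,dx'=\p_xf(x).
\eq
For almost every $x$,
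\bq\label{contour}
\begin{aligned}
\big(G(f)f\big)(x)&=\lim_{h\to0^-}\frac{\phi_f\big((x,f(x))+hN(x)\big)-f(x)}{h}\\
&=\frac1{4\pi}\,p.v.\int_\T\frac{\sin(x-x')+\sinh(\delta f)\p_xf(x)}{\cosh(\delta f)-\cos(x-x')}\,\theta(x')\,dx'.
\end{aligned}
\eq
\end{prop}

The constants in \eqref{theta} are those derived in \cite[Proposition 3.1]{DGN}.

\begin{proof}
The conformal map $w=e^{y-ix}$ sends $\Omega_f$ onto $D\setminus\{0\}$, where $D=\{re^{-ix}:0\le r<e^{f(x)}\}$ is a star-shaped Lipschitz domain. It satisfies
\[
|w-w'|^2=2e^{y+y'}\big(\cosh(y-y')-\cos(x-x')\big).
\]
So if $\theta\in L^2_0(\T)$ and $\sigma\,ds=\theta\,dx$, then $S\sigma$ equals, up to an additive constant,
\[
H(x,y)=\frac1{4\pi}\int_\T\ln\big(\cosh(y-f(x'))-\cos(x-x')\big)\theta(x')\,dx'.
\]
Thus Theorem \ref{theo:Verchota} applies to $H$. (The change of variables does not affect a principal value at a point where $f$ is differentiable and which is a Lebesgue point of $\theta^2$.) Let $T=(1,\p_xf)$. Differentiating the kernel, we find that the boundary value of $-N\cdot\na_{x,y}H$ is the left side of \eqref{theta}, and that of $T\cdot\na_{x,y}H$ is the second line of \eqref{contour}. In particular, \eqref{theta} has a unique solution in $L^2_0(\T)$, which we now fix.

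As $D$ is simply connected, $S\sigma$ has a harmonic conjugate in $D$. This gives a harmonic function $\varphi$ in $\Omega_f$, bounded as $y\to-\infty$, with $\na_{x,y}\varphi=(-\p_yH,\p_xH)$. Almost everywhere on $\Sigma_f$,
\[
T\cdot\na_{x,y}\varphi=-N\cdot\na_{x,y}H=\p_xf,\qquad N\cdot\na_{x,y}\varphi=T\cdot\na_{x,y}H.
\]
By the bound on the maximal function, $\na_{x,y}\varphi(x,f(x)-\eta)$ converges in $L^2(\T)$ as $\eta\to0^+$. Hence $\varphi(x,f(x)-\eta)$ converges in $H^1(\T)$, and so uniformly, to $f$ plus a constant. By the maximum principle, $\varphi-\phi_f$ is constant.

Applying Green's formula in $\Omega_{f-\eta}$ and letting $\eta\to0^+$, we see that the distribution \eqref{def:G} is the nontangential boundary value of $N\cdot\na_{x,y}\varphi$. This value is the second line of \eqref{contour}. It is also the first line, by the mean value theorem, because the normal direction is nontangential wherever $f$ is differentiable.
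\end{proof}

\end{document}
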